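\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Uniqueness and stability of breathers]{\bf Uniqueness and stability of breathers \\ on an elliptic wave background \\ in the defocusing mKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark, bright, and kink breathers on an elliptic wave of the defocusing modified Korteweg--de Vries equation are known in explicit form. We prove that there are no others: a bounded smooth solution which is time-periodic in a moving frame, and has the elliptic wave as a limit of its translates, is either the wave or one of these breathers. We also prove that every superposition of $N$ breathers is nonlinearly stable for all times under perturbations in $H^2(\R)$, up to a modulation of the positions of the breathers and of the phase of the wave. The bound is linear in the size of the perturbation and uniform through collisions.
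\end{abstract}

\maketitle

\section{Introduction}

We study real solutions of the defocusing modified Korteweg--de Vries (mKdV) equation
\begin{equation}
\label{mkdv}
u_t-6u^2u_x+u_{xxx}=0.
\end{equation}
A soliton which crosses a periodic traveling wave of (\ref{mkdv}) oscillates in time and is called a {\em breather}. Our goal is to find all such breathers and to prove their nonlinear stability.

Breathers on the cnoidal wave of the KdV equation go back to \cite{KM}, and their properties were described in \cite{HMP}. For equation (\ref{mkdv}), Mucalica and Pelinovsky \cite{MP} obtained the dark breather on the snoidal wave in terms of Jacobi theta functions. The general elliptic wave also carries kink breathers, found by Arruda and Pelinovsky \cite{AP}, and bright and dark breathers, found by Pelinovsky and Weikard \cite{PW}. Formulas for $N$ solitons on such backgrounds are given in \cite{GS} and, more recently, in \cite{SF}.

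These works construct exact solutions. To our knowledge, it was not known whether the list of breathers is complete, or whether any of them is stable. For a decaying background, nonexistence of breathers is studied in \cite{MuPo}, and the breather of the focusing mKdV equation is stable by \cite{AM}. For a periodic background, the closest result is due to Bukieda and de Rijk \cite{BR}. They proved that the cnoidal wave of the KdV equation is stable under small localized perturbations, up to a modulation of its phase. A breather is not a small perturbation of the wave. In general it is not a localized one either, since it shifts the phase.

The profile of a nonconstant periodic wave $u=\phi(x+c_0t)$ satisfies
\begin{equation}
\label{wave}
(\phi')^2=Q(\phi),\quad \phi''=h(\phi),\qquad Q(u):=u^4-c_0u^2+2bu+d,\quad h:=\tfrac12Q'.
\end{equation}
Up to translations and the symmetry $u\to-u$, these waves are parameterized by three numbers $e_1>e_2>e_3\ge0$, see \cite{AP,PW}. We have $c_0=2(e_1^2+e_2^2+e_3^2)$, $b=4e_1e_2e_3$, and
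$$
Q(e_3+v)=\big[(e_1-e_2)^2-v^2\big]\big[(e_1+e_2)^2-(v+2e_3)^2\big].
$$
The profile oscillates between $u_\pm=e_3\pm(e_1-e_2)$. We denote its minimal period by $\ell$ and the mean over a period by $\langle\cdot\rangle$. If $e_3>0$, then $Q(e_3+v)<Q(e_3-v)$ for $0<v<e_1-e_2$, so that $\langle\phi\rangle>0$. The snoidal wave $\phi=k\sn(x;k)$ corresponds to $e_{1,2}=\frac12(1\pm k)$ and $e_3=0$.

We fix $\phi$ and work from now on in the frame of the wave, where (\ref{mkdv}) becomes
\begin{equation}
\label{eq}
u_t+\partial_x(u_{xx}-2u^3+c_0u)=0.
\end{equation}
Its Lax system for $\psi=(f,g)^T$ can be written in the real form
\begin{equation}
\label{lax}
\psi_x=X\psi,\qquad \psi_t=V\psi,\qquad X=\begin{pmatrix}u&-\zeta\\ \zeta&-u\end{pmatrix},
\end{equation}
$$
V=\begin{pmatrix}4\zeta^2u-u_{xx}+2u^3-c_0u&-\zeta(4\zeta^2+2u^2+2u_x-c_0)\\ \zeta(4\zeta^2+2u^2-2u_x-c_0)&-4\zeta^2u+u_{xx}-2u^3+c_0u\end{pmatrix}.
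$$
The first equation is the spectral problem $L_u\psi=\zeta\psi$ for the self-adjoint Dirac operator
$$
L_u=\mathcal J\partial_x+\begin{pmatrix}0&u\\u&0\end{pmatrix},\qquad \mathcal J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
$$
Its eigenvalues are simple. Conjugation by $\sigma_3={\rm diag}(1,-1)$ changes $\zeta$ to $-\zeta$ in (\ref{lax}), and the map $(f,g)\to(g,-f)$ changes $u$ to $-u$. For $u=\phi$ we have $\det V=16P(\zeta^2)$, where
\begin{equation}
\label{P}
16P(\lambda):=16\lambda^3-8c_0\lambda^2+(c_0^2-4d)\lambda-b^2=16\prod_{j=1}^3(\lambda-e_j^2).
\end{equation}
The polynomial $P$ determines $c_0$, $d$, and $b^2$, and the roots of $Q$ are simple. Hence {\em the translates of $\pm\phi$ are the only bounded traveling wave profiles with the polynomial $P$}. The Lax spectrum of $\phi$ is $\Sigma=\{\zeta\in\R:P(\zeta^2)\ge0\}$, see \cite{MP,PW}. The nonnegative part of its gaps is
$$
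\mathcal G:=[0,e_3)\cup(e_2,e_1).
$$

The proof of uniqueness adapts the monodromy argument of finite-gap theory \cite{Nov} to a period in time. We identify the monodromy matrix with the Weyl matrix of $L_u$, which turns out to be algebraic. In the proof of stability, we remove the breathers by Darboux transformations, control the remaining wave, and insert the breathers again. This strategy was used for decaying solitons in \cite{MiPe,AM2}. Here the remaining wave is only locally close to a translate of $\phi$, and we need pointwise estimates for the transformations. We control this wave by a higher-order energy, an idea used for periodic waves in \cite{DN,GP,BR}. In place of a Floquet--Bloch analysis, we subtract a null Lagrangian, as in the classical calculus of variations, which makes the energy density pointwise positive. Asymptotic stability and stability in $H^1(\R)$ are not addressed here.

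Section \ref{sec-2} contains the statements of the two theorems. Section \ref{sec-3} describes the speeds and the phase shifts of the breathers. The theorems are proved in Section \ref{sec-4}. The facts we use about the Darboux transformation are listed in Appendix \ref{sec-app}.

\section{Main results}
\label{sec-2}

For $u=\phi$ and $\zeta\in\mathcal G$, the Lax system has a real Floquet solution
$$
e^{\kappa x+\omega t}p(x),\qquad \kappa>0,\quad \omega^2=-16P(\zeta^2),\quad p(x+\ell)=\pm p(x),
$$
which we normalize by $\langle\log|p|\rangle=0$. For $\zeta=0$ its second component vanishes, since $\langle\phi\rangle>0$. We define the relative speed by
$$
\gamma(\zeta):=\omega/\kappa\ne0 .
$$

Let $\boldsymbol\zeta=(\zeta_1,\dots,\zeta_N)$ consist of distinct points of $\mathcal G$. Given $\theta\in\R$ and $y\in\R^N$, we set $(f_j,g_j)^T=e^{\kappa_j(x-y_j)}p_j(x+\theta)$ and
\begin{equation}
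\label{gram}
\mathbf F_{ij}=\delta_{ij}+\int_{-\infty}^xf_if_j\,dx',\qquad \mathbf G_{ij}=\delta_{ij}+\int_{-\infty}^xg_ig_j\,dx'.
\end{equation}
The profile of the {\em $N$-breather} is
\begin{equation}
\label{U}
U_{\boldsymbol\zeta}(x;\theta,y):=\phi(x+\theta)-\partial_x\log\frac{\det\mathbf F}{\det\mathbf G}.
\end{equation}
It solves (\ref{eq}) if $\theta$ is constant and $\dot y_j=-\gamma(\zeta_j)$. This is the standard commutation formula, see \cite{GS} and Appendix \ref{sec-app}. The $j$-th breather is dark for $\zeta_j\in(e_2,e_1)$, bright for $\zeta_j\in(0,e_3)$, and a kink for $\zeta_j=0$. Its speed to the left in the original frame is $c_0+\gamma(\zeta_j)$.

\begin{theorem}
\label{th-unique}
Let $u$ be a smooth solution of (\ref{eq}) on $\R^2$, bounded together with each of its $x$-derivatives. Assume that
\begin{itemize}
\item[(a)] $u(x-\gamma_0T,t+T)=u(x,t)$ for some $T>0$ and $\gamma_0\in\R$;
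\item[(b)] $u(x+x_n,t)\to\phi(x)$ locally uniformly on $\R^2$ for some real sequence $x_n$.
\end{itemize}
Then $u$ or $-u$ is equal either to $\phi(x+\theta)$ or to the single breather $U_\zeta(x;\theta,y-\gamma_0t)$ for some $\theta,y\in\R$. In the second case, $\zeta$ is the unique point of $\mathcal G$ with $\gamma(\zeta)=\gamma_0$.
\end{theorem}

\begin{remark}
Conversely, every single breather satisfies (a) and (b) with $T=\ell/|\gamma(\zeta)|$, by Lemma \ref{lem-cube} below. Condition (b) involves no rate of convergence and at most one end of the line. Hence Theorem \ref{th-unique} excludes bound states of several breathers and breathers with algebraic or oscillatory tails. It also excludes time-periodic fronts which connect $\phi$ to a constant or to any periodic wave other than a translate of $\pm\phi$.
\end{remark}

\begin{theorem}
\label{th-stable}
Fix $N\ge0$ and distinct $\zeta_1,\dots,\zeta_N\in\mathcal G$. There exist $\eps_0,C>0$ with the following property. Let $\theta^0\in\R$, $y^0\in\R^N$, and
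$$
\eps:=\|u_0-U_{\boldsymbol\zeta}(\cdot;\theta^0,y^0)\|_{H^2(\R)}\le\eps_0 .
$$
Then (\ref{eq}) has a unique solution $u\in u_0+C(\R,H^2(\R))$ with $u(\cdot,0)=u_0$. There exist Lipschitz functions $\theta:\R^2\to\R$ and $y:\R\to\R^N$ such that
\begin{equation}
\label{stab-1}
\|u(\cdot,t)-U_{\boldsymbol\zeta}(\cdot;\theta(\cdot,t),y(t))\|_{H^2(\R)}+\|\theta_x(\cdot,t)\|_{H^1(\R)}\le C\eps
\end{equation}
for all $t\in\R$, and
\begin{equation}
\label{stab-2}
\|\theta_t(\cdot,t)\|_{L^2(\R)}+\sum_{j=1}^N|\dot y_j(t)+\gamma(\zeta_j)|\le C\eps
\end{equation}
for almost all $t\in\R$.
\end{theorem}

\begin{remark}
In (\ref{stab-1}), the function $\theta(x,t)$ is substituted after the profile (\ref{U}) has been computed. The modulated phase is the notion of stability used in \cite{BR}, and the case $N=0$ is the mKdV counterpart of their theorem. The constants do not depend on $y^0$, so the breathers may overlap initially or collide later. With a constant phase, (\ref{stab-1}) gives, for all $a,t\in\R$ and $R\ge1$,
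$$
\|u(\cdot,t)-U_{\boldsymbol\zeta}(\cdot;\theta(a,t),y(t))\|_{H^2(a-R,a+R)}\le CR\eps .
$$
\end{remark}

\begin{corollary}
\label{cor}
Let $\phi=k\sn(x;k)$ with $k\in(0,1)$. Up to translations in $x$ and $t$, the dark breathers of \cite[Theorem 1]{MP} are the only solutions other than $\phi$ which satisfy the assumptions of Theorem \ref{th-unique}. Each of them is stable in the sense of Theorem \ref{th-stable}.
\end{corollary}

\section{Properties of the breathers}
\label{sec-3}

The first lemma shows that a breather is determined by its speed. In particular, it proves the strict monotonicity of the speed, which is seen graphically in \cite{MP}.

\begin{lemma}
\label{lem-speed}
The mapping $\gamma:\mathcal G\to\R$ is injective.
\end{lemma}

\begin{proof}
The projection onto the Floquet solution with exponent $\kappa$, along the one with exponent $-\kappa$, is $\Pi=\frac12(I+V/\omega)$. First-order perturbation theory gives
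$$
\partial_\zeta\kappa=\langle\tr(\Pi\,\partial_\zeta X)\rangle=-\frac{\zeta}{\omega}\big(4\zeta^2+2\langle\phi^2\rangle-c_0\big).
$$
Hence, for $\lambda=\zeta^2$ and any $\gamma_0\in\R$,
$$
\omega\,\frac{d}{d\lambda}(\omega-\gamma_0\kappa)=-8P'(\lambda)+\frac{\gamma_0}{2}\big(4\lambda+2\langle\phi^2\rangle-c_0\big).
$$
The right-hand side is quadratic in $\lambda$, so $\omega-\gamma_0\kappa$ has at most two critical points in the gaps. Both $\omega$ and $\kappa$ vanish at the band edges. Suppose that $\omega-\gamma_0\kappa$ has $m_0$ zeros in $[0,e_3^2)$ and $m_1$ zeros in $(e_2^2,e_1^2)$. By Rolle's theorem it has at least $m_0+m_1+1$ critical points. Thus $m_0+m_1\le1$.
\end{proof}

Next we rewrite (\ref{U}) in bounded variables. Let $w$ be any bounded potential, and let $\psi_j=(f_j,g_j)^T$ be nonzero real solutions of $L_w\psi_j=\zeta_j\psi_j$ which decay exponentially at $-\infty$. If $\zeta_j=0$, we assume that $g_j=0$. We set
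$$
r_j=|\psi_j|,\quad n_j=\frac{\psi_j}{r_j},\quad s_j=\frac{r_j^2}{1+r_j^2},\quad 
\Phi_{ij}=\frac{1}{r_ir_j}\int_{-\infty}^xf_if_j\,dx',\quad \Gamma_{ij}=\frac{1}{r_ir_j}\int_{-\infty}^xg_ig_j\,dx',
$$
where the index with $\zeta_j=0$ is omitted in $\Gamma$. With $S={\rm diag}(s_j)$ and $\mathbf a=(f_j/r_j)_{j=1}^N$, we obtain from (\ref{gram})
$$
\partial_x\log\det\mathbf F=\mathbf a^T(I-S+S\Phi)^{-1}S\mathbf a,\qquad \det(I-S+S\Phi)=\sum_J\pi_J(s)\det\Phi_J .
$$
Here $J$ runs over the subsets of $\{1,\dots,N\}$, $\Phi_J$ is the principal submatrix, and
$$
\pi_J(s)=\prod_{j\in J}s_j\prod_{j\notin J}(1-s_j),\qquad \sum_J\pi_J=1 .
$$
The same formulas hold for $\mathbf G$. By Lemma \ref{lem-gram}, the matrices $\Phi$ and $\Gamma$ are uniformly positive definite. Therefore
\begin{equation}
\label{H}
-\partial_x\log\frac{\det\mathbf F}{\det\mathbf G}=\mathcal H(Z),\qquad Z:=(n_j,s_j,\Phi,\Gamma),
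\end{equation}
where $\mathcal H$ is smooth for $s\in[0,1]^N$ and $\Phi,\Gamma>0$. This expression does not change under $\psi_j\to-\psi_j$.

Whenever $\boldsymbol\zeta$ is varied below, a component equal to zero is kept fixed.

\begin{lemma}
\label{lem-cube}
Let $\tau_j(x)=(1+e^{-2\kappa_j(x-y_j)})^{-1}$. Then
$$
U_{\boldsymbol\zeta}(x;\theta,y)=\mathcal U(x+\theta,\tau(x),\boldsymbol\zeta),
$$
where $\mathcal U(\xi,\tau,\boldsymbol\zeta)$ is smooth for $\tau\in[0,1]^N$ and is $\ell$-periodic in $\xi$. At the vertex $\tau=1_J$ of the cube,
$$
\mathcal U(\xi,1_J,\boldsymbol\zeta)=\pm\phi(\xi+\Delta_J(\boldsymbol\zeta)),
$$
where, locally in $\boldsymbol\zeta$, the sign is constant and $\Delta_J$ is smooth. Moreover, $\mathcal U(\xi,0,\boldsymbol\zeta)=\phi(\xi)$.
\end{lemma}

\begin{proof}
For $w=\phi(\cdot+\theta)$, the functions $n_j$, $\Phi$, $\Gamma$ depend only on $\xi=x+\theta$ and $\boldsymbol\zeta$. They are periodic up to the sign changes of $\psi_j$. Since $s_j=\tau_j|p_j|^2/(1-\tau_j+\tau_j|p_j|^2)$, the first claim follows from (\ref{H}).

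At $\tau=1_J$, the indices outside $J$ and the terms $\delta_{ij}$ drop out of (\ref{gram}). By (D3) in Appendix \ref{sec-app}, the result is a composition of Darboux transformations with $\varsigma=0$. Each of them is generated by a Floquet solution, so the new potential and the Darboux matrix $D$ are periodic in $x$ and independent of $t$. By (D2), the new potential is a stationary solution of (\ref{eq}) with the matrix $DVD^{-1}$. It has the polynomial (\ref{P}), and so it is a translate of $\pm\phi$. Finally, its Cauchy data at $\xi=0$ depend smoothly on $\boldsymbol\zeta$.
\end{proof}

A small change of the eigenvalues changes the phase shifts $\Delta_J$. The next lemma compensates for this by a modulation of the phase. We write
$$
\rho(x)=\sum_{j=1}^Ne^{-\nu|x-y_j|},\qquad I_J=\{x:\ y_j<x\text{ if and only if }j\in J\},
$$
where $\nu>0$ is small. The nonempty sets $I_J$ are the intervals into which the points $y_j$ divide $\R$.

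\begin{lemma}
\label{lem-shift}
Let $|\boldsymbol\zeta^*-\boldsymbol\zeta|\le\eps$ with $\eps$ small, and set
$$
\delta_J=\Delta_J(\boldsymbol\zeta^*)-\Delta_J(\boldsymbol\zeta),\qquad \Theta(x)=\sum_J\pi_J(\tau(x))\,\delta_J .
$$
Then, uniformly in $\theta$ and $y$,
$$
\big|\partial_x^m\partial_\theta^{m'}\big[U_{\boldsymbol\zeta^*}(x;\theta,y)-U_{\boldsymbol\zeta}(x;\theta+\Theta(x),y)\big]\big|\le C\eps\rho(x),\qquad m+m'\le2 .
$$
Moreover, $|\delta_J|\le C\eps$, $|\Theta_x|+|\Theta_{xx}|+|\nabla_y\Theta|\le C\eps\rho$ on $\R$, and $|\Theta-\delta_J|\le C\eps\rho$ on $I_J$.
\end{lemma}

\begin{proof}
The function $\mathcal U(\xi,\tau,\boldsymbol\zeta^*)-\mathcal U(\xi+\sum\pi_J(\tau)\delta_J,\tau,\boldsymbol\zeta)$ of $(\xi,\tau)$ is $O(\eps)$ in $C^3$. It vanishes for all $\xi$ at every vertex of the cube. We have $|\tau(x)-1_J|\le C\rho$ on $I_J$, and the derivatives of $\tau$ in $x$ and $y$ are $O(\rho)$. Replacing $\boldsymbol\zeta$ by $\boldsymbol\zeta^*$ changes $\tau$, $\tau_x$, and $\tau_{xx}$ by $O(\eps\rho)$. All the bounds now follow from the chain rule.
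\end{proof}

\section{Proof of the main results}
\label{sec-4}

We use the following well-posedness result. Let $\Psi$ be smooth and bounded with all its derivatives, and let $\partial_x(\Psi''-2\Psi^3+c_0\Psi)\in H^\infty(\R)$. Then (\ref{eq}) is locally well-posed in $\Psi+H^m(\R)$ for each integer $m\ge2$, with uniqueness in $\Psi+C([-T,T],H^2)$; see \cite{Pal}. The solution persists in $\Psi+H^m$ as long as it is bounded in $W^{1,\infty}$. This follows from the usual energy inequality for $v=u-\Psi$,
$$
\Big|\frac{d}{dt}\|v\|^2_{H^m}\Big|\le C(\|v\|_{W^{1,\infty}})\,(1+\|v\|^2_{H^m}).
$$
The breather profiles are admissible choices of $\Psi$, because $\partial_{y_j}U_{\boldsymbol\zeta}\in H^\infty$ by Lemma \ref{lem-cube}.

We use the notation
$$
[v]_m(x)=\sum_{i=0}^m|\partial_x^iv(x)|,\qquad v^\sharp(x)=\int_\R e^{-\nu|x-x'|}|v(x')|\,dx'.
$$
Note that $\|v^\sharp\|_{L^q}\le C\|v\|_{L^q}$ for $q=2,\infty$, and that $v^\sharp(x')\le e^{\nu|x-x'|}v^\sharp(x)$. The constant $\nu$ may be decreased finitely many times. With this convention, $(v^\sharp)^\sharp\le Cv^\sharp$.

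\subsection{Decaying solutions of the spectral problem}

For a real solution $\psi$ of $L_u\psi=\zeta\psi$, we write $r=|\psi|$ and $n=\psi/r$. Then $(\log r)'=u\,n^T\sigma_3n$.

\begin{proposition}
\label{prop-decay}
Let $\zeta\in\R$, $\|u\|_\infty+|\zeta|\le K$, and $a\le\infty$. Assume that $\|(L_u-\zeta)\chi\|_{L^2}\ge\delta\|\chi\|_{L^2}$ for all $\chi\in H^1(\R)$ which vanish for $x>a$. Let $\psi\ne0$ be a real solution which is square integrable at $-\infty$. Then there are $C,\mu>0$, depending only on $K$ and $\delta$, such that
\begin{equation}
\label{decay}
r(x')\le Ce^{-\mu(x-x')}r(x),\qquad x'\le x\le a .
\end{equation}
If $\tilde u$ and $\tilde\psi$ satisfy the same assumptions and $v=u-\tilde u$, then for $x'\le x\le a$,
\begin{gather}
\label{comp-1}
|nn^T-\tilde n\tilde n^T|(x)\le Cv^\sharp(x),\qquad |(\log r-\log\tilde r)'(x)|\le C(|v|+v^\sharp)(x),\\
\label{comp-2}
\left|\frac{(\psi\psi^T)(x')}{r(x)^2}-\frac{(\tilde\psi\tilde\psi^T)(x')}{\tilde r(x)^2}\right|\le Ce^{-\mu(x-x')}v^\sharp(x).
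\end{gather}
\end{proposition}

\begin{proof}
We apply the assumption to $\psi$ multiplied by a cutoff which decreases linearly from $1$ to $0$ on $[x-1,x]$. This gives $\delta^2\int_{-\infty}^{x-1}r^2\le\int_{x-1}^xr^2$. Since $|(\log r)'|\le K$, the function $\int_{-\infty}^xr^2$ is comparable to its derivative $r^2(x)$. This implies (\ref{decay}).

Next, $(f\tilde g-g\tilde f)'=v(f\tilde g+g\tilde f)$. We integrate from $-\infty$, divide by $r\tilde r$, and use (\ref{decay}). For $\nu\le\mu$, the sine of the angle between $n$ and $\tilde n$ is then at most $Cv^\sharp$. This gives (\ref{comp-1}). Integration of the second bound in (\ref{comp-1}) shows that the logarithms of $r(x')/r(x)$ and $\tilde r(x')/\tilde r(x)$ differ by at most $Ce^{\nu(x-x')}v^\sharp(x)$. Together with (\ref{decay}) and the first bound at $x'$, this gives (\ref{comp-2}).
\end{proof}

\subsection{Insertion and removal of eigenvalues}

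Suppose that $\zeta_1,\dots,\zeta_N$ are in the resolvent set of $L_w$. Let $\psi_j$ be the real solutions which decay at $-\infty$. As before, we assume that $g_j=0$ if $\zeta_j=0$. We normalize them by
\begin{equation}
\label{norm}
\int_{y_j-\ell/2}^{y_j+\ell/2}\log r_j\,dx=0
\end{equation}
and define $\mathcal I(w,y):=w+\mathcal H(Z)$, see (\ref{H}). In particular, $\mathcal I(\phi(\cdot+\theta),y)=U_{\boldsymbol\zeta}(\cdot;\theta,y)$.

\begin{proposition}
\label{prop-insert}
Let $w,\tilde w\in H^2_{\rm loc}$ have norms at most $K$ in $W^{1,\infty}$. Assume that every $\zeta_j$ is at distance at least $\delta$ from the spectra of $L_w$ and $L_{\tilde w}$. If $v=w-\tilde w$ and $|y-\tilde y|\le1$, then
$$
[\mathcal I(w,y)-\mathcal I(\tilde w,\tilde y)]_2\le C\big([v]_2+v^\sharp+|y-\tilde y|\rho\big).
$$
The constant is independent of $y$ and is locally uniform in $\boldsymbol\zeta$.
\end{proposition}

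\begin{proof}
Proposition \ref{prop-decay} applies with $a=\infty$. Fix $x$ and choose the signs of $\tilde\psi_j$ so that $n_j(x)\cdot\tilde n_j(x)\ge0$. Then $|n_j-\tilde n_j|\le Cv^\sharp$ at $x$ by (\ref{comp-1}). The diagonal entries of $\Phi$ and $\Gamma$ are bounded by (\ref{decay}), and they differ from those of $\tilde\Phi$ and $\tilde\Gamma$ by $O(v^\sharp)$ by (\ref{comp-2}). The same is true for the other entries, which are bilinear in $n_i$ and $n_j$ by (\ref{wronsk}).

By (\ref{norm}) and (\ref{decay}), both $\log r_j$ and $\log\tilde r_j$ are at least $\mu|x-y_j|-C$ for $x>y_j$, and at most $-\mu|x-y_j|+C$ for $x<y_j$. By (\ref{norm}) and (\ref{comp-1}),
$$
|\log r_j-\log\tilde r_j|(x)\le C\big(e^{\nu|x-y_j|}v^\sharp(x)+|y_j-\tilde y_j|\big).
$$
The mean value theorem gives an extra factor $e^{-2\mu|x-y_j|}$ in the bound for $s_j-\tilde s_j$. Altogether, $|Z-\tilde Z|\le C(v^\sharp+|y-\tilde y|\rho)$.

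The vectors $Z$ and $\tilde Z$ lie in a fixed compact convex set on which $\mathcal H$ is smooth. By the spectral problem, $Z'$ is a polynomial in $Z$ and $w$. Hence the first two $x$-derivatives of $\mathcal H(Z)$ are smooth functions of $(Z,w,w')$, and the claim follows.
\end{proof}

Now let $\zeta\ge0$ be an isolated eigenvalue of $L_u$ with the real eigenfunction $(f,g)^T$. By (D4), the pair $\pm\zeta$ is removed from the spectrum by the transformation
$$
\mathcal Ru:=u+\frac{f^2}{\int_x^\infty f^2dx'}-\frac{g^2}{\int_x^\infty g^2dx'} .
$$
For $\zeta=0$, one component of the eigenfunction vanishes. We assume that it is $g$, and we omit the last term.

\begin{proposition}
\label{prop-remove}
Let $u,\tilde u\in H^2_{\rm loc}$ have norms at most $K$ in $W^{1,\infty}$. Assume that $L_u$ and $L_{\tilde u}$ have a common eigenvalue $\zeta\in[0,K]$ at distance at least $\delta$ from the rest of their spectra. If $v=u-\tilde u$ and $\|v\|_\infty$ is sufficiently small in terms of $\delta$, then $\|\mathcal Ru\|_{W^{1,\infty}}\le C$ and
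$$
[\mathcal Ru-\mathcal R\tilde u]_m\le C([v]_m+v^\sharp),\qquad m=0,1,2,
$$
where $C$ and $\nu$ depend only on $K$ and $\delta$.
\end{proposition}

\begin{proof}
Since the spectrum is symmetric, $\zeta=0$ or $\zeta\ge\delta/2$. The bound in $W^{1,\infty}$ follows from Lemma \ref{lem-gram}. The normalized eigenfunctions $\psi$ and $\tilde\psi$, with suitable signs, are $O(\|v\|_\infty/\delta)$-close in $L^2$. Hence there is $a\in\R$ such that each of them has at most $2/3$ of its squared norm on either side of $a$. If $\chi$ is supported on one side of $a$, then $|(\chi,\psi)|^2\le\frac23\|\chi\|^2$. Therefore $\|(L_u-\zeta)\chi\|\ge\delta\|\chi\|/\sqrt3$, and likewise for $\tilde u$. Thus Proposition \ref{prop-decay} holds on $(-\infty,a]$, and its mirror image holds on $[a,\infty)$.

For $x\ge a$, the function $\mathcal Ru-u$ depends smoothly on $n$, $r^{-2}\int_x^\infty f^2$, and $r^{-2}\int_x^\infty g^2$. We conclude as in Proposition \ref{prop-insert}.

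For $x\le a$, we rescale so that $r(a)=\tilde r(a)=1$. The denominators in $\mathcal Ru$ are bounded above and below. By (\ref{comp-2}) on both half-lines, they differ from those in $\mathcal R\tilde u$ by $O(v^\sharp(a))$. Each term of $\mathcal Ru-u$ and of its first two derivatives contains an entry of $\psi\psi^T$ as a factor. These entries are $O(e^{-2\mu|x-a|})$, and they differ from those of $\tilde\psi\tilde\psi^T$ by $O(e^{-\mu|x-a|}v^\sharp(a))$. The claim follows because $e^{-\mu|x-a|}v^\sharp(a)\le v^\sharp(x)$.
\end{proof}

\subsection{Uniqueness of the breathers}

For $u\in L^\infty$ and ${\rm Im}\,\zeta>0$, let $\psi_\pm$ be the solutions which are square integrable at $\pm\infty$. The Weyl matrix of $L_u$ at the point $x$ is
$$
\mathcal N(x,\zeta)=\frac{\psi_+\psi_-^T+\psi_-\psi_+^T}{2\det(\psi_-,\psi_+)},\qquad \mathcal N\mathcal J\psi_\pm=\pm\tfrac12\psi_\pm .
$$
It is a symmetric matrix Herglotz function whose measure is the spectral measure of $L_u$; see, e.g., \cite{CG}. We use the following standard properties.
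\begin{itemize}
\item We have $|\mathcal N|\le C(1+|\zeta|)^2/{\rm Im}\,\zeta$, and $\mathcal N(x,i\eta)\to\frac i2I$ as $\eta\to+\infty$.
\item For real $\zeta_*$, the limit of $i\eta\,\mathcal N(x,\zeta_*+i\eta)$ as $\eta\downarrow0$ is a real matrix. It is nonzero if and only if $\zeta_*$ is an eigenvalue.
\item An open real interval to which $\mathcal N$ extends continuously with real values belongs to the resolvent set.
\end{itemize}

\begin{proposition}
\label{prop-weyl}
Let $u$ be smooth and bounded. Let $W(x,\zeta)$ be a trace-free matrix, meromorphic in $\zeta\in\mathbb C$ and real for real $\zeta$, such that
\begin{equation}
\label{W}
W_x=[X,W],\qquad \det W=16P(\zeta^2),\qquad W(x,-\zeta)=\sigma_3W(x,\zeta)\sigma_3 .
\end{equation}
Assume that $\psi_\pm$ are eigenvectors of $W$ for ${\rm Im}\,\zeta>0$. Then the spectrum of $L_u$ outside $\Sigma$ consists of isolated eigenvalues, and these are exactly the poles of $W$. If $W$ has no poles, then $u$ is a translate of $\pm\phi$.
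\end{proposition}

\begin{proof}
The poles do not depend on $x$, by the first equation in (\ref{W}). Comparing eigenvectors and eigenvalues, we obtain
$$
W=8\sqrt{-P(\zeta^2)}\;\mathcal N\mathcal J,\qquad {\rm Im}\,\zeta>0,
$$
for one of the two analytic branches of the root. Hence every pole $\zeta_*$ is real and simple. If $P(\zeta_*^2)=0$, then $W(x,\zeta_*+i\eta)=O(\eta^{-1/2})$, so there is no pole. If $P(\zeta_*^2)>0$, then the residue is both real and purely imaginary, so again there is no pole. On $\R\setminus\Sigma$ the root is real and nonzero, and the first claim follows from the properties of $\mathcal N$.

Let $W$ be entire. On the circle $|\zeta|=R$ we have $|\zeta^2-R^2|=2R|{\rm Im}\,\zeta|$, so that $(\zeta^2-R^2)W=O(R^6)$ there. By the maximum principle and Liouville's theorem, $W$ is a polynomial. The limit of $\mathcal N(x,i\eta)$ shows that its leading term is $\pm4\zeta^3\mathcal J$. After a change of sign if necessary, the symmetry in (\ref{W}) gives
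$$
W=\begin{pmatrix}a_1\zeta^2+a_0&-\zeta(4\zeta^2+b_+)\\ \zeta(4\zeta^2+b_-)&-a_1\zeta^2-a_0\end{pmatrix}.
$$
The equation $W_x=[X,W]$ is equivalent to
$$
a_1=4u,\qquad a_0'=0,\qquad a_1'=b_+-b_-,\qquad b_\pm'=\pm2(ub_\pm-a_0).
$$
It follows that $b_\pm=2u^2\pm2u'-\tilde c$ with a constant $\tilde c$, and that $u''=2u^3-\tilde cu-a_0$. Thus $u$ is the profile of a bounded traveling wave, and $W$ is its matrix $V$. Since $\det W=16P(\zeta^2)$, the function $u$ is a translate of $\pm\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-unique}]
Let $M(x,\zeta)$ be the transfer matrix of (\ref{lax}) from $(x,0)$ to $(x-\gamma_0T,T)$. It is entire in $\zeta$, has determinant one, and is bounded in $x$ for each $\zeta$. By (a), $M_x=[X,M]$ at $t=0$. Hence $\tr M$ is independent of $x$, and $M$ maps solutions of the spectral problem to solutions. Since $M$ is bounded, $\psi_\pm$ are its eigenvectors.

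By interpolation, the convergence in (b) holds for all $x$-derivatives. Hence $\gamma_0T\in\ell\mathbb Z$, and $M(x_n,\zeta)$ converges to the corresponding matrix $M_\infty(\zeta)$ for $\phi$ at $x=0$. Since $\phi$ is stationary, $M_\infty$ commutes with the value $V_\infty$ of its matrix $V$ at $x=0$. Therefore
$$
M_\infty-\tfrac12(\tr M_\infty)I=\mathfrak h(\zeta)V_\infty,
$$
where $\mathfrak h$ is meromorphic, even, and real on $\R$. Applying this identity to the Floquet solutions, we find
$$
\mathfrak h(\zeta)=\pm\,\omega^{-1}\sinh\big(T(\omega-\gamma_0\kappa)\big),\qquad \zeta\in\mathcal G .
$$
By Lemma \ref{lem-speed}, $\mathfrak h$ has at most one zero $\zeta_*$ in $\mathcal G$, and it satisfies $\gamma(\zeta_*)=\gamma_0$. Since $\tr M=\tr M_\infty$, the matrix
$$
W:=\mathfrak h^{-1}\big(M-\tfrac12(\tr M)I\big)
$$
satisfies the assumptions of Proposition \ref{prop-weyl} for $u(\cdot,0)$. Its poles lie in the gaps and are zeros of $\mathfrak h$, so they can only be $\pm\zeta_*$.

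If there are no poles, then $u(\cdot,0)$ is a translate of $\pm\phi$. Otherwise $\pm\zeta_*$ are the only eigenvalues in the gaps. If $\zeta_*=0$, we change the sign of $u$ if necessary, so that the eigenfunction has $g=0$. Let $w=\mathcal Ru(\cdot,0)$, and let $D$ be the Darboux matrix (\ref{D}). This matrix is rational and real in the spectral parameter, has the symmetry in (\ref{W}), and is bounded in $x$. Hence $DWD^{-1}$ satisfies the assumptions of Proposition \ref{prop-weyl} for $w$. The operator $L_w$ has no eigenvalues in the gaps, so $DWD^{-1}$ has no poles, and $w$ is a translate of $\pm\phi$. By (D4), $u(\cdot,0)$ is recovered from $w$ by insertion of $\zeta_*$. Thus $u(\cdot,0)=\pm U_{\zeta_*}(\cdot;\theta,y)$ for some $\theta$ and $y$.

The same argument applies at every time $t$. By (\ref{eq}), $u_t(\cdot,t)$ is then either zero or of the form $\pm\gamma_0\partial_yU_{\zeta_*}$, so it is bounded in $H^2(\R)$. Hence $u\in u(\cdot,0)+C(\R,H^2)$. Uniqueness for the Cauchy problem completes the proof.
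\end{proof}

\subsection{A positive conserved density near the elliptic wave}

Let $\mathcal O$ be the closed orbit of $(\phi,\phi')$ in the phase plane. For a function $w$ we define
$$
A=w_{xx}-h(w),\qquad B=w_x^2-Q(w),\qquad E=|A|+|B| .
$$
Then $B_x=2w_xA$, and (\ref{eq}) reads $w_t=-A_x$. In a thin annulus around $\mathcal O$ in the $(u,p)$-plane, we use the coordinates $B=p^2-Q(u)$ and $\vartheta\in\R/\ell\mathbb Z$, where $\vartheta(\phi(x),\phi'(x))=x$. If $(w,w_x)$ lies in this annulus, then
\begin{equation}
\label{angle}
\partial_x\,\vartheta(w,w_x)=p\,\vartheta_u+(h+A)\vartheta_p=1+O(E).
\end{equation}

\begin{proposition}
\label{prop-riccati}
There exist $\beta\in\R$ and smooth functions $\alpha(u)$, $\eta(u)$ near $[u_-,u_+]$ such that
\begin{equation}
\label{riccati}
\alpha h+\eta Q=\beta-2u^2,\qquad \alpha'+\eta-\alpha^2>0 .
\end{equation}
\end{proposition}

\begin{proof}
For $j=1,2$, we set
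$$
\beta_j=c_0-4e_j^2,\qquad R_j(u)=u^2-\frac{b}{2e_j^2}\,u+\frac{\beta_j}{2}.
$$
Expanding in $u$, we find $QR_j''-hR_j'-(\beta_j-2u^2)R_j=-8P(e_j^2)/e_j^2=0$. Moreover,
\begin{align*}
R_1(u_\pm)&=-\frac{2}{e_1}(e_1-e_2)(e_1\pm e_3)(e_2\mp e_3)<0,\\
R_2(u)&=\Big(u-\frac{e_1e_3}{e_2}\Big)^2+\frac{(e_1^2-e_2^2)(e_2^2-e_3^2)}{e_2^2}>0 .
\end{align*}
Since $R_1$ is convex, neither polynomial vanishes on $[u_-,u_+]$. The functions $\alpha_j=-R_j'/R_j$ and $\eta_j=R_j''/R_j$ satisfy
$$
\alpha_jh+\eta_jQ=\beta_j-2u^2,\qquad \alpha_j'+\eta_j=\alpha_j^2 .
$$
Their averages $\bar\alpha$, $\bar\eta$ satisfy the equality in (\ref{riccati}) with $\beta=\frac12(\beta_1+\beta_2)$, and
$$
\bar\alpha'+\bar\eta-\bar\alpha^2=\tfrac14(\alpha_1-\alpha_2)^2 .
$$
At $u_\pm$ we have $(\alpha_1-\alpha_2)h=\beta_1-\beta_2\ne0$. Hence $\alpha_1-\alpha_2$ has finitely many zeros in $[u_-,u_+]$, and $Q>0$ at each of them. Choose a polynomial $k(u)$ with $k=0$ and $k'=1$ at these zeros, and put $\alpha=\bar\alpha+\eps_1Qk$ and $\eta=\bar\eta-\eps_1hk$. The equality in (\ref{riccati}) is preserved, and
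$$
\alpha'+\eta-\alpha^2=\tfrac14(\alpha_1-\alpha_2)^2+\eps_1(Qk'+hk-2\bar\alpha Qk)+O(\eps_1^2).
$$
The coefficient of $\eps_1$ is positive at the zeros of the first term. Thus the sum is positive on $[u_-,u_+]$ for small $\eps_1>0$.
\end{proof}

\begin{proposition}
\label{prop-density}
There is a conserved density $e(w,w_x,w_{xx})$ of (\ref{eq}), defined for $(w,w_x)$ in an annulus around $\mathcal O$, such that
$$
C^{-1}(A^2+B^2)\le e\le C(A^2+B^2).
$$
\end{proposition}

\begin{proof}
Let $q(u)=\beta-2u^2$ and $e_0=A^2+q(w)(w_x^2+Q(w))$. Expanding, we obtain
$$
e_0+2\partial_x(h(w)w_x)=(w_{xx}^2+10w^2w_x^2+2w^6)+(\beta-2c_0)(w_x^2+w^4)+\text{a quadratic polynomial in }w .
$$
Each term on the right is a standard conserved density of the mKdV equation, so $e_0$ is conserved.

Consider the one-form $\Omega_0=2qp\,du-B(\eta p\,du+\alpha\,dp)$ on the annulus. By (\ref{riccati}), we have $\alpha h+\eta p^2=q+\eta B$, and therefore
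$$
d\Omega_0=\big[2(q-\alpha h-\eta p^2)+(\alpha'-\eta)B\big]\,dp\wedge du=(\alpha'-3\eta)B\,dp\wedge du .
$$
Also $dB\wedge d\vartheta=2(p\vartheta_u+h\vartheta_p)\,dp\wedge du=(2+O(B))\,dp\wedge du$. Integration in $B$ from $B=0$ gives a smooth function
$$
\mathcal K(\vartheta,B)=\tfrac14(\alpha'-3\eta)B^2+O(B^3)
$$
with $d(\mathcal K\,d\vartheta)=d\Omega_0$. Thus $\Omega=\Omega_0-\mathcal K\,d\vartheta$ is closed. Its pullback by $(w,w_x)$ is a closed form $\Omega^{(1)}dx+\Omega^{(2)}dt$. Hence $\Omega^{(1)}$ is a conserved density, and so is $e:=e_0-\Omega^{(1)}$. We have
$$
e_0=A^2+q(2w_x^2-B),\qquad \Omega^{(1)}=2qw_x^2-B(q+\eta B+\alpha A)-\mathcal K\,\partial_x\vartheta .
$$
Using (\ref{angle}), we obtain
$$
e=\big(A+\tfrac12\alpha B\big)^2+\tfrac14(\alpha'+\eta-\alpha^2)B^2+O(B^2E).
$$
The quadratic form is positive definite by (\ref{riccati}). The remainder is $O(|B|)(A^2+B^2)$, so it is absorbed if the annulus is thin.
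\end{proof}

We say that $w\in H^2_{\rm loc}$ is {\em $\eps$-close to the wave} if $\|E\|_{L^2}\le\eps$ and the distance from $(w,w_x)$ to $\mathcal O$ is at most $\eps$ everywhere. We now assign a phase to such a function. Let $\chi\in C_c^\infty(\R)$ be real with $\sum_{n}\chi(\cdot+n\ell)=1$, and set
$$
\mathcal F(x)=\int_\R\chi(x'-x)\,w(x')\,e^{-2\pi ix'/\ell}dx',\qquad \mathcal F_0=\int_0^\ell\phi(x)\,e^{-2\pi ix/\ell}dx .
$$
We have $\mathcal F_0\ne0$, because $\phi$ is even about its maximum and monotone on a half-period.

\begin{proposition}
\label{prop-wave}
Let $\eps$ be sufficiently small, and let $w_0$ be $\eps$-close to the wave. Then (\ref{eq}) has a solution $w\in w_0+C(\R,H^2)$ with $w(\cdot,0)=w_0$, which is $C\eps$-close to the wave at all times. The phase $\theta:=\frac{\ell}{2\pi}\arg(\mathcal F/\mathcal F_0)$ is well defined as a continuous function on $\R^2$, and
\begin{gather}
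\label{phase-1}
|\theta_t|\le CE^\sharp,\qquad |\partial_x^m\theta|\le C_mE^\sharp,\quad m\ge1,\\
\label{phase-2}
[w-\phi(\cdot+\theta(a,t))]_2(x)\le C\Big(E(x)+\Big|\int_a^xE\,dx'\Big|+E^\sharp(a)\Big),\qquad a,x\in\R .
\end{gather}
On compact time intervals, $w$ is a limit in $w_0+H^2$ of global solutions with the same properties whose $x$-derivatives of all orders are bounded.
\end{proposition}

\begin{proof}
First let $w$ be any function which is $C\eps$-close to the wave, and fix $a\in\R$. Put $\theta_a=\vartheta(w(a),w_x(a))-a$. By (\ref{angle}) and $w_{xx}=h(w)+A$,
$$
[w-\phi(\cdot+\theta_a)]_2(x)\le C\Big(E(x)+\Big|\int_a^xE\,dx'\Big|\Big).
$$
For the exact wave $\phi(\cdot+\theta_a)$, the function $\mathcal F$ equals the constant $\mathcal F_0e^{2\pi i\theta_a/\ell}$. Hence $\mathcal F(a)-\mathcal F_0e^{2\pi i\theta_a/\ell}$ and all derivatives $\mathcal F^{(m)}(a)$ are $O(E^\sharp(a))$. Since $E^\sharp\le C\eps$, the phase is well defined, and $\theta(a)-\theta_a=O(E^\sharp(a))$ modulo $\ell$. This proves (\ref{phase-2}) and the bounds on $\partial_x^m\theta$. For a solution, the bound on $\theta_t$ follows from $w_t=-A_x$ after one integration by parts in $\mathcal F_t$.

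These bounds show that $\Psi(x)=\phi(x+\theta(x,0))$ satisfies $w_0-\Psi\in H^2$, and that the functions $A$ and $B$ of $\Psi$ are in $H^\infty$. Thus the Cauchy problem is locally well-posed in $\Psi+H^2$.

Suppose that $w_0\in\Psi+H^\infty$. As long as the solution stays in the annulus, we have $e_t=j_x$. The flux $j$ is a smooth function of $(w,w_x)$ and of $A$ and finitely many of its derivatives. It is constant on the stationary solution $\phi$. Since $A,B\in H^\infty$, the flux tends to this constant at both $\pm\infty$. Hence $\int e\,dx$ is conserved, and $\|E\|_{L^2}\le C\eps$ by Proposition \ref{prop-density}. Since $B_x=2w_xA$, we also have $\|B\|_\infty\le C\eps$. By continuity, the solution never leaves the annulus. It is therefore bounded in $W^{1,\infty}$ and global.

For general $w_0$, we approximate $w_0-\Psi$ in $H^2$ by elements of $H^\infty$. The uniform bounds pass to the limit by continuous dependence, and they imply global existence.
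\end{proof}

\subsection{Stability of the breathers}

\begin{proof}[Proof of Theorem \ref{th-stable}]
All constants below are independent of $\theta^0$, $y^0$, and $t$.

{\em Step 1. Removal of the breathers.} Let $U=U_{\boldsymbol\zeta}(\cdot;\theta^0,y^0)$. By (D3) and (D4), the spectrum of $L_U$ consists of $\Sigma$ and the simple eigenvalues $\pm\zeta_j$. Since $\|u_0-U\|_\infty\le C\eps$, the operator $L_{u_0}$ has eigenvalues $\pm\zeta_j^*$ with $|\zeta_j^*-\zeta_j|\le C\eps$. The rest of its spectrum is $C\eps$-close to $\Sigma$. If $\zeta_j=0$, then $\zeta_j^*=0$ by the symmetry of the spectrum, and the new eigenfunction still has $g=0$ because it is close to the old one.

For each nonempty interval $I_J$ defined by $y^0$, we set $U^J=U_{\boldsymbol\zeta^*}(\cdot;\theta^0-\delta_J,y^0)$. By Lemma \ref{lem-shift},
\begin{equation}
\label{UJ}
[U^J-U]_2\le C\eps\ \text{ on }\R,\qquad [U^J-U]_2\le C\eps\rho\ \text{ on }I_J .
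\end{equation}
We remove the eigenvalues $\zeta_N^*,\dots,\zeta_1^*$ one by one from $u_0$ and from $U^J$. The first sequence ends at a function $w_0$ which is independent of $J$. The second ends at $\phi(\cdot+\theta^0-\delta_J)$. Proposition \ref{prop-remove} applies at each step, since its conclusion with $m=0$ keeps the two potentials $C\eps$-close in $L^\infty$. We obtain
\begin{equation}
\label{w0}
[w_0-\phi(\cdot+\theta^0-\delta_J)]_m\le C\big([u_0-U^J]_m+(u_0-U^J)^\sharp\big),\qquad m=0,1,2 .
\end{equation}
For $m=1$, this gives $\|w_0-\phi(\cdot+\theta^0)\|_{W^{1,\infty}}\le C\eps$. The endpoints of $I_J$ are among the points $y_j^0$, so (\ref{UJ}) implies $(U^J-U)^\sharp\le C\eps\rho$ on $I_J$. Hence, for $m=2$, the right-hand side of (\ref{w0}) has norm at most $C\eps$ in $L^2(I_J)$. Summing over the at most $N+1$ intervals, we conclude that $w_0$ is $C\eps$-close to the wave.

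From now on, $\mathcal I$ refers to $\boldsymbol\zeta^*$. By (D4), each removal is undone by an insertion. We pull the generating solutions back to $w_0$ by the bounded inverse Darboux matrices. They decay at $-\infty$, and by (\ref{decay}) each of them satisfies (\ref{norm}) at some point $y_j^*$. By (D3),
$$
u_0=\mathcal I(w_0,y^*).
$$

{\em Step 2. Time evolution.} Let $w$ and $\theta$ be given by Proposition \ref{prop-wave}. Assume first that $w$ is one of the smooth approximating solutions. The transfer matrix of $\psi_t=V\psi$ from time $0$ to time $t$ belongs to $W^{1,\infty}(\R)$ together with its inverse, and it intertwines the operators $\partial_x-X$ at these two times. Hence the spectrum of $L_w$ is independent of $t$. It lies within $C\eps$ of $\Sigma$, and so at a fixed distance from each $\zeta_j^*$. If $\zeta_j=0$, then (\ref{phase-2}) gives $\int_x^{x+\ell}w\,dx'=\ell\langle\phi\rangle+O(\eps)>0$, so the decaying solution has $g_j=0$, as required.

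Let $\psi_j(x,t)$ solve both Lax equations, decay at $-\infty$, and satisfy (\ref{norm}) at $y_j^*$ when $t=0$. We define
$$
\Xi_j(y,t)=\int_{y-\ell/2}^{y+\ell/2}\log r_j(x,t)\,dx .
$$
The derivatives of $\Xi_j$ in $y$ and $t$ are the integrals of $n_j^TXn_j$ and $n_j^TVn_j$ over the same interval. For the exact wave $\tilde w=\phi(\cdot+\theta(y,t))$, these integrals equal $\ell\kappa(\zeta_j^*)$ and $\ell\omega(\zeta_j^*)$. By (\ref{phase-2}), $w-\tilde w$ is $O(\eps)$ in $H^2$ of this interval, and $(w-\tilde w)^\sharp=O(\eps)$ there. Using (\ref{comp-1}), we obtain
$$
\partial_y\Xi_j=\ell\kappa(\zeta_j)+O(\eps),\qquad \partial_t\Xi_j=\ell\omega(\zeta_j)+O(\eps).
$$
Hence $\Xi_j(\cdot,t)$ has a unique zero $y_j(t)$, and
\begin{equation}
\label{ydot}
y_j(0)=y_j^*,\qquad |\dot y_j+\gamma(\zeta_j)|\le C\eps .
\end{equation}
By (D2) and (D3), the function $u(\cdot,t)=\mathcal I(w(\cdot,t),y(t))$ solves (\ref{eq}).

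We now let the approximating solutions converge to $w$. By (\ref{ydot}), a subsequence of their paths $y(t)$ converges locally uniformly to a Lipschitz path, which satisfies (\ref{ydot}) almost everywhere. The spectral condition passes to the limit. By Proposition \ref{prop-insert}, the corresponding solutions converge in $u_0+H^2$, locally uniformly in $t$, to
$$
u(\cdot,t)=\mathcal I(w(\cdot,t),y(t))\in u_0+C(\R,H^2).
$$
This is a global solution with the initial value $u_0$. It is unique by well-posedness.

{\em Step 3. The estimates.} Fix $t$ and $a$. We apply Proposition \ref{prop-insert} at the point $x=a$, with $\tilde w=\phi(\cdot+\theta(a,t))$ and $\tilde y=y=y(t)$. By (\ref{phase-2}) and Fubini's theorem, $(w-\tilde w)^\sharp(a)\le CE^\sharp(a)$. Therefore
$$
\sum_{m=0}^2\big|\partial_x^mu(a,t)-(\partial_x^mU_{\boldsymbol\zeta^*})(a;\theta(a,t),y(t))\big|\le C\big(E(a)+E^\sharp(a)\big).
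$$
The terms produced by the dependence of $\theta$ on $x$ are $O(E^\sharp)$ by (\ref{phase-1}). Taking the $L^2$ norm in $a$, we obtain (\ref{stab-1}) with $\boldsymbol\zeta^*$ in place of $\boldsymbol\zeta$. The bound (\ref{stab-2}) follows from (\ref{phase-1}) and (\ref{ydot}).

Finally, we replace $\theta$ by $\theta+\Theta$, where $\Theta$ is defined in Lemma \ref{lem-shift} with $y=y(t)$. This replaces $\boldsymbol\zeta^*$ by $\boldsymbol\zeta$. Since $\dot y$ is bounded, all additional terms in (\ref{stab-1}) and (\ref{stab-2}) are $O(\eps\|\rho\|_{L^2})=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\mathcal G=(e_2,e_1)$, and $-\phi$ is a translate of $\phi$. Hence the family $U_\zeta$ is invariant under $u\to-u$. For each $\zeta\in\mathcal G$, the solution of \cite[Theorem 1]{MP} is nonstationary and satisfies the assumptions of Theorem \ref{th-unique} with $\gamma_0=\gamma(\zeta)$. It is therefore equal to $U_\zeta(x;\theta,y-\gamma(\zeta)t)$ for some $\theta$ and $y$. All other values of $\theta$ and $y$ are obtained by translations in $x$ and $t$. Both claims now follow from Theorems \ref{th-unique} and \ref{th-stable}.
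\end{proof}

\appendix
\section{Relations for the Darboux transformation}
\label{sec-app}

If $\psi_i$ and $\psi_j$ solve the spectral problem for $\zeta_i^2\ne\zeta_j^2$, then
\begin{equation}
\label{wronsk}
f_if_j=\partial_x\frac{\zeta_jf_ig_j-\zeta_ig_if_j}{\zeta_j^2-\zeta_i^2},\qquad g_ig_j=\partial_x\frac{\zeta_if_ig_j-\zeta_jg_if_j}{\zeta_j^2-\zeta_i^2}.
\end{equation}

\begin{lemma}
\label{lem-gram}
Let $\|u\|_\infty\le K$, and let $\zeta_1,\dots,\zeta_N\ge0$ be distinct. Let $\psi_j$ be real solutions with $|\psi_j(x)|=1$ at a given point $x$, and with $g_j=0$ if $\zeta_j=0$. Then the Gram matrix of the functions $f_j$ on $(x-1,x)$, or on $(x,x+1)$, is bounded below by a positive constant. The same holds for the functions $g_j$ with $\zeta_j\ne0$. The constant depends only on $K$ and, locally uniformly, on the nonzero $\zeta_j$.
\end{lemma}

\begin{proof}
Suppose not. Passing to a weak-$*$ limit of potentials and a uniform limit of solutions, we obtain a nontrivial relation $\sum a_jf_j=0$ on a unit interval. Applying $\partial_x-u$ and then $\partial_x+u$ gives $\sum a_j\zeta_j^2f_j=0$. By iteration and the Vandermonde determinant, $a_jf_j=0$ for all $j$. But $f_j=0$ on an interval implies $\psi_j=0$, a contradiction. The argument for $g_j$ is the same.
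\end{proof}

The following transformation is the double commutation of \cite{GSS,GS,Teschl}. Let $u$ be bounded, and let $\psi=(f,g)^T\ne0$ be a real solution for $\zeta\ge0$ which decays exponentially at $-\infty$. For $\varsigma\in\{1,0,-1\}$, we set
$$
F=\varsigma+\int_{-\infty}^xf^2dx',\qquad G=\varsigma+\int_{-\infty}^xg^2dx',
$$
and assume that these functions do not vanish. If $\zeta=0$, we take $g=0$ and omit all terms with $g$ and $G$. We define
\begin{equation}
\label{D}
\begin{gathered}
\hat u=u-\frac{f^2}{F}+\frac{g^2}{G},\qquad \hat\psi=\begin{pmatrix}f/F\\ g/G\end{pmatrix},\\
D(z)=I+\frac{1}{z^2-\zeta^2}\begin{pmatrix}\zeta fg/F&-zf^2/F\\ zg^2/G&-\zeta fg/G\end{pmatrix}.
\end{gathered}
\end{equation}

\medskip
\noindent{\bf (D1)} We have $\zeta(F-G)=fg$. Direct differentiation then gives $L_{\hat u}\hat\psi=\zeta\hat\psi$ and $\det D=1$. It also gives $(\partial_x-\hat X)D=D(\partial_x-X)$, where $X$ and $\hat X$ are taken at the spectral parameter $z\ne\pm\zeta$.

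\medskip
\noindent{\bf (D2)} Let $u$ be a smooth solution of (\ref{eq}) with bounded derivatives, and let $\psi$ solve both equations (\ref{lax}). Then $\hat u$ solves (\ref{eq}), and $D$ maps solutions of (\ref{lax}) for $u$ to solutions for $\hat u$. Indeed, $f$ and $g$ solve the Lax systems of the two KdV solutions $u^2+u_x$ and $u^2-u_x$. By (\ref{wronsk}), $D$ acts on each component as the classical binary Darboux transformation of the KdV equation \cite{MS,GS}. The new KdV solutions are $u^2+u_x-2(\log F)_{xx}=\hat u^2+\hat u_x$ and $u^2-u_x-2(\log G)_{xx}=\hat u^2-\hat u_x$.

\medskip
\noindent{\bf (D3)} Let $\psi_1,\dots,\psi_N$ decay at $-\infty$, and let $\varsigma=1$. By (\ref{wronsk}), the transformation generated by $\psi_1$ maps $f_j$ to $f_j-f_1\mathbf F_{1j}/\mathbf F_{11}$. The matrix (\ref{gram}) of the new functions is the Schur complement $\mathbf F_{ij}-\mathbf F_{1i}\mathbf F_{1j}/\mathbf F_{11}$, and likewise for $\mathbf G$. Hence $N$ successive transformations give $u-\partial_x\log(\det\mathbf F/\det\mathbf G)$. The same holds for $\varsigma=0$ if $\delta_{ij}$ is dropped from (\ref{gram}).

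\medskip
\noindent{\bf (D4)} The transformation is an {\em insertion} if $\zeta$ is in the resolvent set of $L_u$ and $\varsigma=1$. It is a {\em removal} if $\zeta$ is an isolated eigenvalue, $\|f\|_{L^2}=1$, and $\varsigma=-1$. In the latter case $\|g\|_{L^2}=1$ for $\zeta\ne0$, and $\hat u=\mathcal Ru$.

In both cases, Lemma \ref{lem-gram} gives $|\psi|^2\le C|F|$, and also $|\psi|^2\le C|G|$ for $\zeta\ne0$. Hence $\hat u-u$ and $D(z)^{\pm1}$ belong to $W^{1,\infty}$. Since $L_u-z=\mathcal J(\partial_x-X)$, it follows from (D1) that the spectrum and the eigenvalues away from $\pm\zeta$ are unchanged. Moreover,
$$
-\varsigma+\int_{-\infty}^x\hat f^2dx'=-\frac1F,\qquad -\varsigma+\int_{-\infty}^x\hat g^2dx'=-\frac1G .
$$
After an insertion, $\hat\psi$ is therefore an eigenfunction with $\|\hat f\|_{L^2}=1$. After a removal, $\hat\psi$ is square integrable at $-\infty$ but not at $+\infty$. Then $\pm\zeta$ are not eigenvalues, and so they are not in the spectrum, where they would be isolated. The same identities show that the transformation generated by $\hat\psi$ with the constant $-\varsigma$ returns $u$. Thus insertion and removal are inverse to each other.

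\end{document}
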